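# Globally convergent hypergeometric series for Feynman integrals

Claude

*Autonomous unpublished manuscript*

## Abstract

The $\mathcal A$-hypergeometric approach writes a generalized Feynman integral as a sum of Horn series. These series converge in asymptotic regions of the coefficient space, which need not contain the physical values, and their number of summation indices is typically exponential in the size of the graph. We remove both restrictions.

Every convergent Euclidean Feynman integral is shown to be a single, explicit Horn series, which converges on the whole Euclidean region. The number of summations is at most cubic in the number of edges, and it is linear for graphs with bounded treewidth and boundedly many legs. In dimensional regularization we also treat divergent integrals and Minkowskian kinematics. Away from the real Landau singularities we obtain again a single Horn series with polynomially many summations. It converges geometrically for all $d$ outside a discrete set and can be expanded in $\epsilon$ term by term. Finally, we prove that convergence for all complex propagator powers would require exponentially many parameters.

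## 1 Introduction

It is an old expectation that Feynman integrals can be written as hypergeometric series [3, 4]. For arbitrary graphs it was made precise by means of the theory of Gelfand, Kapranov and Zelevinsky [1, 2]. The central theorem of Klausen [1, sec. 4.1] treats the coefficients of the sum of Symanzik polynomials $\mathcal U+\mathcal F$ as independent variables. For every regular triangulation of the Newton polytope, it expresses the resulting generalized integral by one Horn series per simplex.

Two difficulties arise in the application to an actual Feynman integral. The first concerns convergence. The physical coefficients may lie outside the convergence region, and they often lie on the singular locus of the hypergeometric system [5]. In [1, sec. 4.2] it is proposed to continue the series by repeated hypergeometric transformations, depending on the case at hand. The second difficulty is the size. A graph with $n$ edges needs as many summations as $\mathcal U+\mathcal F$ has monomials, less $n+1$. Already for ladder graphs this number grows exponentially.

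Later work has automated the construction [6], as well as the extraction of series from Mellin–Barnes integrals [7]. These series again have restricted convergence regions. Recent results on convergent series concern particular families: sunset graphs at large Euclidean momentum [8], conformal integrals [9], and a two-loop vertex graph [10]. Taylor expansions of sector integrands [11] apply more generally, but do not come with hypergeometric coefficients. To our knowledge, no Horn representation for arbitrary graphs has been proven to converge at a prescribed physical point.

We will prove the following three results.

- **Theorem 4.1** gives one explicit Horn series for the physical integral. It converges for all real kinematics with $\mathcal F>0$, whenever the integral converges and $d$ and the degree of divergence $\omega$ have positive real part. It has $O(n^3)$ summations in general and $O(n)$ for ladders.
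- **Theorem 4.3** gives one geometrically convergent Horn series with polynomially many summations in dimensional regularization. It includes UV and IR divergent integrals and kinematics above thresholds.
- **Theorem 4.6** shows that for a ladder with $L$ loops, any Horn representation converging for all complex propagator powers has at least $2^{L-1}-1$ parameters.

The idea is to assign summation indices to the steps of a short computation of the Symanzik polynomials, instead of to their monomials. Several ingredients are known. Our elementary expansions are the series form of von Neumann's rejection method for coins [12], which was developed for rational functions and integrals in [13, 14]. The subtraction-free computation of spanning tree polynomials is due to Fomin, Grigoriev and Koshevoy [15]. We also use Hepp sectors [16], a variant of the projective contour deformation of [17, 18], Carlson's Dirichlet averages [20], and Valiant's encoding of exponentially long sums by Boolean variables [19].

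Section 2 develops the passage from computations to Horn series and is independent of physics. Section 3 brings Feynman integrals into a suitable form. The three theorems are proven in section 4.

## 2 Horn series from circuits

### 2.1 Expansion of a circuit

By a *Horn series of depth* $r$ we mean a series

$$\sum_{k\in\mathbb N_0^r}\zeta^k\prod_j\big[(\rho_j)_{\ell_j(k)}\big]^{\pm1},\qquad (\rho)_\ell=\frac{\Gamma(\rho+\ell)}{\Gamma(\rho)},$$

where the finitely many $\ell_j$ are affine forms with integer coefficients. The $\rho_j$ are its *parameters* and $\zeta$ are its *arguments*. The series converges *geometrically* if it still converges absolutely after multiplying its terms by $u^{|k|}$ for some $u>1$.

A *circuit* is a finite ordered list of nodes $g$ with positive values $r_g$. A node is either an *input*, which is a variable or a positive constant, or a *gate* of one of the types

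$$r_g=r_f/r_{f'}\quad\text{(quotient)},\qquad r_g=1/(1+r_f)\quad\text{(shift)},$$

where $f,f'$ are earlier nodes. Since $rr'=r/(1/r')$ and $r+r'=r/(1+r'/r)^{-1}$, a product or a sum costs at most three gates. For every node we set

$$p_g=\frac{r_g}{1+r_g},\qquad q_g=\frac1{1+r_g},\qquad p_g+q_g=1 .$$

We attach summation indices $h_g,k_g,l_g$ to each quotient and $h_g,k_g$ to each shift. Given initial exponents $(a_g^0,b_g^0)\in\mathbb N_0^2$, we define exponents $(a_g,b_g)$ from the last node to the first by the following rules.

1. The pair $(a_g,b_g)$ is the sum of $(a^0_g,b^0_g)$, of all pairs sent to $g$, and of $(h_g,1)$ if $g$ is a gate.
2. A quotient $g$ sends $(a_g+k_g,\,b_g+l_g)$ to $f$ and $(b_g+k_g,\,a_g+l_g)$ to $f'$.
3. A shift $g$ sends $(k_g,\,a_g)$ to $f$.

All exponents are affine forms in the indices and the initial exponents, with coefficients in $\mathbb N_0$. At every gate we have $a_g+b_g\ge1$. Hence

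$$W=\prod_{\text{quotients}}\frac{(a_g+b_g)_{k_g+l_g}}{k_g!\,l_g!}\ \prod_{\text{shifts}}\frac{(a_g+b_g)_{k_g}}{k_g!\;2^{a_g+b_g+k_g}}\tag{2.1}$$

is a positive term of Horn type.

**Lemma 2.1** [Expansion of circuits]. *We have*

$$\prod_g p_g^{a_g^0}q_g^{b_g^0}=\sum_{h,k,l}W\prod_{f\text{ input}}p_f^{a_f}q_f^{b_f}.\tag{2.2}$$

*Suppose further that the inputs vary over a set on which all gate values are bounded, and on which the arguments of all quotients stay in a compact subset of $(0,\infty)$. If the terms of (2.2) are weighted by $u^{|h|+|k|+|l|}$ with $u>1$ close to $1$, the sum becomes $\Xi\prod_g\tilde p_g^{a^0_g}\tilde q_g^{b^0_g}$. Here $\Xi,\tilde p_g,\tilde q_g$ do not depend on the initial exponents, and they tend uniformly to $1,p_g,q_g$ as $u\to1$.*

*Proof.* For a quotient and for a shift we have, respectively,

$$(p_g,q_g)=\frac{(p_fq_{f'},\ q_fp_{f'})}{1-(p_fp_{f'}+q_fq_{f'})},\qquad (p_g,q_g)=\frac{(q_f,\ 1)}{2-p_f}.\tag{2.3}$$

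Start at the last gate. Insert $1=\sum_{h_g}p_g^{h_g}q_g$, substitute (2.3) into $p_g^{a_g}q_g^{b_g}$, and expand the denominator by the multinomial series. This produces the factor of $g$ in (2.1) and the pairs in rules 2 and 3. Continue with the preceding gate. All terms are non-negative, so the order of summation is irrelevant.

For the weighted sum, leave $p,q$ unchanged at the inputs. Define $\tilde p_g,\tilde q_g$ recursively by (2.3), with the subtracted term in each denominator multiplied by $u$. The same calculation gives the stated product with $\Xi=\prod_{\text{gates}}\tilde q_g/(1-u\tilde p_g)$. By hypothesis all denominators are bounded away from zero at $u=1$. The assertion follows by continuity. ∎

The lemma also holds if an input which enters only shifts has $p_f=0$ or $p_f=1$. Complex powers of a node will be expanded by

$$r_g^{-\tau}=(1-q_g)^{-\tau}(1-p_g)^{\tau}=\sum_{\kappa,\kappa'\ge0}\frac{(\tau)_\kappa(-\tau)_{\kappa'}}{\kappa!\,\kappa'!}\,q_g^{\kappa}\,p_g^{\kappa'}.\tag{2.4}$$

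### 2.2 Integrals over cubes

For $\operatorname{Re}c,\operatorname{Re}c'>0$, let $\langle\cdot\rangle$ denote the average over $t\in[0,1]$ with the weight $t^{c-1}(1-t)^{c'-1}/B(c,c')$. Its moments are

$$\langle(1-t)^at^b\rangle=\frac{(c')_a\,(c)_b}{(c+c')_{a+b}} .\tag{2.5}$$

For several variables $t_i$ we take the product of such averages, with parameters $(c_i,c_i')$.

**Lemma 2.2** [Averages as Horn series]. *Let $P_0,\dots,P_M$ be complex polynomials in $t\in[0,1]^m$ and $\xi\in\{0,1\}^{m'}$, computed from the variables and from constants by $N$ additions and multiplications. Assume that $\operatorname{Re}P_j>0$ on this domain for $j\geq1$. Then, for sufficiently large $K$,*

$$\sum_{\xi}\Big\langle P_0\prod_{j=1}^MP_j^{-\tau_j}\Big\rangle=\mathrm{const}\cdot K^{-\sum_j\tau_j}\;\mathcal H ,\tag{2.6}$$

*where $\mathcal H$ is one Horn series of depth $O(N+M+m+m')$. Its parameters are affine in $(\tau,c,c')$, and its arguments and the constant are independent of $(\tau,c,c')$. It converges geometrically and locally uniformly wherever no $c_i+c'_i$ lies in $-\mathbb N_0$. In particular, it continues the left-hand side meromorphically.*

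*Proof.* **Step 1: the circuit.** For each $t_i$ take an input with $(p,q)=(1-t_i,t_i)$. Two shifts give $t_i$ and $1/(1+t_i)$, and one quotient gives $1+t_i$. For each $\xi_i$ take an input with value $r=(1+3\xi_i)/2$, so that $2p=1\pm\frac13$. For later use, we multiply $P_0$ by the affine function of $\xi_i$ which equals $(2p)^{1/2}$ at both values, and we compensate this by a weight $(2p)^{-1/2}$ in the sum over $\xi_i$.

Each $P_j$ is now a polynomial in nodes with values in $[\frac12,2]$. We represent every intermediate result of its computation as

$$P=\sum_{l=0}^3\mathrm i^{\,l}P^{(l)}$$

with four nodes $P^{(l)}$. This is possible for complex constants, and for a node $r=(r+1)+\mathrm i-1-\mathrm i$. Sums are formed componentwise and products by cyclic convolution. So each operation costs a bounded number of gates, and the hypotheses of Lemma 2.1 hold.

**Step 2: the powers.** Put $P^\Sigma=\sum_lP^{(l)}$ and $\pi_l=P^{(l)}/P^\Sigma$. Note that $\pi_l=q_g$ for the node $r_g=\sum_{l'\ne l}P^{(l')}/P^{(l)}$. Since $\sum_l\pi_l=1$, we have

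$$P^{-\tau}=(KP^\Sigma)^{-\tau}\sum_{\kappa\in\mathbb N_0^4}\frac{(\tau)_{|\kappa|}}{\kappa!}\prod_{l=0}^3\Big[\Big(1-\frac{\mathrm i^{\,l}}K\Big)\pi_l\Big]^{\kappa_l}.\tag{2.7}$$

For $P_0$ we take $\tau=-1$, and the series terminates. For the other polynomials we use $|1-y|\le1-\operatorname{Re}y+|y|^2/2$, which gives

$$\sum_l\Big|1-\frac{\mathrm i^{\,l}}K\Big|\pi_l\le1-\frac{\operatorname{Re}P}{KP^\Sigma}+\frac1{2K^2}.$$

By compactness, the right-hand side is bounded by a constant less than $1$ if $K$ is large. We expand $(P^\Sigma)^{-\tau}$ by (2.4), where $p_g$ and $q_g$ are bounded away from $1$, and then apply Lemma 2.1.

The result is a series whose terms are Horn terms times $\prod_fp_f^{a_f}q_f^{b_f}$. Denote the vector of all its indices by $\mathbf k$. By the second part of Lemma 2.1 there is a $u>1$ such that the sum of absolute values, weighted by $u^{|\mathbf k|}$, is bounded. The bound is uniform in $(t,\xi)$ and locally uniform in $\tau$. Moreover, $a_f,b_f=O(1+|\mathbf k|)$.

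**Step 3: the averages.** For $\operatorname{Re}c_i,\operatorname{Re}c_i'>0$ we may average term by term, and (2.5) is a Horn term. By Stirling's formula its modulus is at most a polynomial in $a+b$ times $\int_0^1(1-t)^at^b\,dt$, locally uniformly for $c+c'\notin-\mathbb N_0$. Polynomial factors are absorbed by decreasing $u$ slightly. So geometric convergence holds for all these parameters.

**Step 4: the Boolean sums.** At both values of $\xi_i$ we have $pq=2/9$. The even part of the binomial series therefore gives

$$\sum_{\xi_i}(2p)^{-1/2}p^aq^b=\Big(\frac29\Big)^b2^{\,b-a+1}\sum_{h\ge0}\frac{(b-a+\frac12)_{2h}}{(2h)!\;9^h}.\tag{2.8}$$

This is a Horn term with one new index. For $\mu\in\mathbb Z$ and $\frac13\le y\le\frac12$ we claim

$$\sum_{h\geq0}\frac{|(\mu+\frac12)_{2h}|}{(2h)!}\,y^{2h}\le3\big[(1-y)^{-\mu}+(1+y)^{-\mu}\big].$$

For $\mu\ge0$ all terms are positive and the sum equals $\frac12\sum_\pm(1\pm y)^{-\mu-1/2}$. For $\mu<0$ we have $|(\mu+\frac12)_k|/k!\le\binom{|\mu|}{k}$ if $k\le|\mu|$, and $|(\mu+\frac12)_k|/k!\le1$ otherwise. So the sum is at most $(1+y)^{|\mu|}+2$, which proves the claim.

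Consequently, the absolute values in (2.8), weighted by $(3y)^{2h}$, sum to at most a constant times $u_1^{|a-b|}\sum_{\xi_i}p^aq^b$, where $u_1\to1$ as $y\to\frac13$. For $y$ close to $\frac13$ this factor is absorbed by $u^{|\mathbf k|}$. We have used at most three indices per gate, six per polynomial and one per Boolean variable. ∎

## 3 Feynman integrals

### 3.1 Parametric representation

Let $\Gamma$ be a 1PI graph with $n\geq2$ edges, vertices $1,\dots,v$ and $L$ loops. We call the vertex $v$ the *root* and take it to be external, if there are external vertices. Let $\mathcal E$ be the set of the other external vertices, $E=|\mathcal E|$, and let $\mathcal M$ be the set of massive edges.

We write $\mathcal V=\mathcal F/\mathcal U$, $S=\sum_ex_e$, $|\nu|=\sum_e\nu_e$, $\Gamma(\nu)=\prod_e\Gamma(\nu_e)$ and $\omega=|\nu|-Ld/2$. The Feynman integral is [1, sec. 3.2]

$$\mathcal I_\Gamma=\frac{\Gamma(\omega)}{\Gamma(\nu)}\int_{\mathbb R_+^{n-1}}dx\;x^{\nu-1}\,\mathcal U^{-d/2}\,\mathcal V^{-\omega}\Big|_{x_n=1}.\tag{3.1}$$

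Let $\Delta$ be the Laplacian of $\Gamma$ with conductances $1/x_e$, with the row and column of the root deleted, and let $G=\Delta^{-1}$. Then [21]

$$\mathcal U=\det\Delta\,\prod_ex_e,\qquad \mathcal V=\sum_{e\in\mathcal M}m_e^2x_e+\sum_{i,j\in\mathcal E}s_{ij}G_{ij}=:\sum_\mu z_\mu\mathcal V_\mu .\tag{3.2}$$

Here $s_{ij}$ are the scalar products of the external momenta in Euclidean sign convention. The $\mathcal V_\mu$ are those $x_e$ and $G_{ij}$ in the sum which do not vanish identically. We allow arbitrary real values of the $z_\mu$, which includes Minkowskian kinematics.

The polynomial $\mathcal UG_{ij}$ is the sum of $\prod_{e\notin F}x_e$ over the spanning 2-forests $F$ in which $i$ and $j$ are both separated from the root. Further, $G_{ii}$ is the effective resistance between $i$ and the root. Thus $0\le G_{ij}\le G_{ii}\le S$. As a positive reference we will use

$$\mathcal V_*=\sum_{e\in\mathcal M}x_e+\sum_{i\in\mathcal E}G_{ii},\qquad\mathcal F_*=\mathcal U\mathcal V_*.\tag{3.3}$$

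Every monomial of $\mathcal F$ occurs in $\mathcal F_*$, and $\mathcal V_*\le(1+E)S$.

We exclude scaleless integrals by assuming that $\operatorname{Newt}(\mathcal U+\mathcal F_*)$ is full-dimensional. Let $\mathcal D$ be the set of $(\nu,d)$ with $\operatorname{Re}\omega>0$ for which (3.1), with $\mathcal V_*$ in place of $\mathcal V$, converges absolutely. It contains the non-empty open set on which $\operatorname{Re}d>0$ and $\operatorname{Re}\nu/\operatorname{Re}(d/2)$ is interior to that polytope [22, thm. 2.2], [1, sec. 3.3]. If $\mathcal V$ changes sign, $\mathcal I_\Gamma$ is defined on $\mathcal D$ by the usual prescription $\mathcal V\to\mathcal V-\mathrm i\eta S$, $\eta\to0^+$. Elsewhere it is defined by meromorphic continuation.

Finally, let $w$ be the treewidth of $\Gamma$. We can number the vertices, with the root last, such that each vertex has at most $w$ remaining neighbours when it is eliminated. Here, eliminating a vertex means removing it and joining its neighbours pairwise.

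**Lemma 3.1** [Star–mesh elimination, cf. [15]]. *The functions $\mathcal U$ and $\mathcal V_\mu$ are nodes of a circuit with $O(n+v(w+E)^2)$ gates.*

*Proof.* Let $c_{ij}$ be the sum of $1/x_e$ over the edges joining $i$ and $j$. Set $\psi^i_j=\delta_{ij}$ for $i\in\mathcal E$. For $k=1,\dots,v-1$ put $D_k=\sum_{j>k}c_{kj}$ and update

$$c_{jj'}\leftarrow c_{jj'}+\frac{c_{kj}c_{kj'}}{D_k}\quad(k<j<j'),\qquad\psi^i_j\leftarrow\psi^i_j+\frac{c_{kj}}{D_k}\psi^i_k\quad(k<j<v).$$

A Schur complement of a Laplacian is again a Laplacian. So this is Gaussian elimination $\Delta=\Lambda D\Lambda^\top$, with $\Lambda$ unit lower triangular and $\psi^i=\Lambda^{-1}e_i$. Hence

$$\det\Delta=\prod_kD_k,\qquad G_{ij}=\sum_k\psi^i_k\psi^j_k/D_k .$$

We omit all terms which vanish identically. Then no subtraction occurs, and each $k$ needs $O((w+E)^2)$ operations. ∎

### 3.2 Regular kinematics and contour deformation

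For a face $\phi$ of $\operatorname{Newt}(\mathcal F_*)$, including the polytope itself, let $\mathcal F_\phi$ be the part of $\mathcal F$ supported on $\phi$. We call $z$ *regular* if none of the systems

$$x_1\partial_1\mathcal F_\phi=\dots=x_n\partial_n\mathcal F_\phi=0\tag{3.4}$$

has a solution in $\mathbb R^n_{>0}$. These are the Landau equations of the faces as in [1, sec. 5.1], but only positive solutions are excluded.

By Euler's identity, a solution of (3.4) is a zero of $\mathcal F_\phi$. So $z$ is regular if all monomials of $\mathcal F_*$ have positive coefficients in $\mathcal F$. Moreover, almost every real $z$ is regular. Indeed, $\mathcal F-\varrho\mathcal F_*$ belongs to the same linear family. It fails to be regular only if $\varrho$ is one of the finitely many critical values of the rational functions $\mathcal F_\phi/\mathcal F_{*,\phi}$.

For $\lambda>0$ we define

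$$\theta_e=\frac{x_e\partial_e\mathcal V}{\mathcal V_*},\qquad y_e=1-\mathrm i\lambda\theta_e,\qquad J=\det\big(\delta_{ef}+x_f\partial_f\log y_e\big)_{e,f=1}^n ,$$

and we write $xy$ for the componentwise product.

**Lemma 3.2** [Deformed integral]. *Let $z$ be regular. Then $|\theta|\ge\delta$ on $\mathbb R^n_{>0}$ for some $\delta>0$. For sufficiently small $\lambda$ we have*

$$\operatorname{Re}\mathcal U(xy)\ge\tfrac12\mathcal U(x),\qquad\operatorname{Im}\mathcal V(xy)\le-\tfrac12\lambda\delta^2\mathcal V_*(x),\tag{3.5}$$

*and on $\mathcal D$, with principal branches,*

$$\mathcal I_\Gamma=\frac{\Gamma(\omega)}{\Gamma(\nu)}\int_{\mathbb R_+^{n-1}}dx\;x^{\nu-1}y^\nu J\;\mathcal U(xy)^{-d/2}\,\mathcal V(xy)^{-\omega}\Big|_{x_n=1}.\tag{3.6}$$

*Proof.* Suppose that $\theta\to0$ along a sequence. By homogeneity $\mathcal V/\mathcal V_*=\sum_e\theta_e$. Since $0\le x_e\partial_e\mathcal U\le\mathcal U$, it follows that $x_e\partial_e\mathcal F/\mathcal F_*\to0$ for all $e$.

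Pass to a subsequence along which $x^a/\mathcal F_*(x)$ converges for every monomial $x^a$ of $\mathcal F_*$. The non-negative part of a projective toric variety is the union of the positive orbits belonging to the faces [23, secs. 4.1–4.2]. So there are a face $\phi$ and a point $\bar x\in\mathbb R^n_{>0}$ such that the limit is $\bar x^a/\mathcal F_{*,\phi}(\bar x)$ for $a\in\phi$ and zero otherwise. Then $\bar x$ solves (3.4), a contradiction.

For the moment, regard $y$ as an independent variable. The ratios $\mathcal U(xy)/\mathcal U(x)$ and $\mathcal F_*(xy)/\mathcal F_*(x)$ are convex combinations of monomials in $y$. The ratio $\mathcal F(xy)/\mathcal F_*(x)$ is a polynomial in $y$ with bounded coefficients. Hence $\mathcal V(xy)/\mathcal V_*(x)$ is holomorphic and bounded, and $\mathcal V_*(xy)/\mathcal V_*(x)$ is close to $1$, on a polydisc around $y=(1,\dots,1)$ which does not depend on $x$. By Cauchy's estimates, $\theta_e$ and $x_f\partial_f\theta_e$ are bounded, and uniformly in $x$

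$$\frac{\mathcal V(xy)}{\mathcal V_*(x)}=\frac{\mathcal V(x)}{\mathcal V_*(x)}-\mathrm i\lambda|\theta|^2+O(\lambda^2)\qquad\text{for }y=1-\mathrm i\lambda\theta .$$

This gives (3.5) for all small $\lambda$.

Now fix $\eta>0$ and consider the form

$$X^\nu\,\mathcal U(X)^{-d/2}\big(\mathcal V(X)-\mathrm i\eta S(X)\big)^{-\omega}\bigwedge_{e<n}d\log\frac{X_e}{X_n}$$

along the homotopy $X_e=x_e(1-\mathrm i\lambda'\theta_e)$, $0\le\lambda'\le\lambda$. Since $\operatorname{Re}X=x$, the imaginary part of $\mathcal V(X)-\mathrm i\eta S(X)$ is at most $-\eta S(x)$. So the form is holomorphic there. It is closed, because its coefficient is homogeneous of degree zero.

In logarithmic coordinates, its pullback is bounded by a constant times the integrable function $|x^\nu\mathcal U^{-d/2}\mathcal V_*^{-\omega}|$. The lateral boundary terms therefore vanish along a suitable sequence of growing boxes. By Stokes' theorem, the integrals at $\lambda'=0$ and $\lambda'=\lambda$ agree.

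The matrix defining $J$ fixes the vector $(1,\dots,1)$, because $\theta$ is homogeneous of degree zero. So $J$ is the Jacobian in the coordinates $\log(x_e/x_n)$. Finally, (3.5) allows us to let $\eta\to0^+$ by dominated convergence. ∎

### 3.3 Hepp sectors

For a permutation $\sigma$ we parameterize the sector $x_{\sigma(1)}\le\dots\le x_{\sigma(n)}=1$ by $x_{\sigma(j)}=t_j\cdots t_{n-1}$. We put $\gamma_j=\{\sigma(1),\dots,\sigma(j)\}$, and we write $L(\gamma)$ for the loop number of an edge set $\gamma$ and $\nu(\gamma)=\sum_{e\in\gamma}\nu_e$.

**Lemma 3.3** [Sector integrands]. *The contribution of the sector $\sigma$ to the integral in (3.6) is*

$$e^{\mathrm i\pi\omega/2}\int_{[0,1]^{n-1}}dt\;\prod_jt_j^{c_j-1}\;P_0\prod_{j=1}^{2n+5}P_j^{-\tau_j},\qquad c_j=\nu(\gamma_j)-L(\gamma_j)\tfrac d2-\iota_j\omega ,\tag{3.7}$$

*with $\iota_j\in\{0,1\}$. The exponents $\tau_j\in\{\pm d/2,\pm\omega,\pm\nu_e,1\}$ do not depend on $\sigma$, and their sum is $1$. The $P_j$ are polynomials, and $\operatorname{Re}P_j>0$ on the closed cube for $j\ge1$. They are computed by polynomially many additions and multiplications. This computation depends on $\sigma$ only through polynomially many bits, which can be found from $\sigma$ in polynomial time.*

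*Proof.* Build a spanning tree $T$ by inserting the edges in the order $\sigma$, skipping those which close a loop. Let $e_1,\dots,e_L$ be the skipped edges and let $C_{ae}$ be the fundamental loop matrix. Then $e_a$ is the last edge of its loop. For $i\in\mathcal E$, let $R_{ie}\in\{0,\pm1\}$ describe the path in $T$ from $i$ to the root. Let $e_*$ be the last edge which is massive or lies on one of these paths.

With $y$ again independent, put

$$\widehat M_{ab}=\sum_eC_{ae}C_{be}\,y_e\frac{x_e}{x_{e_a}},\qquad Q_{ia}=\sum_eC_{ae}R_{ie}\,x_ey_e .$$

The loop matrix formulas for the Symanzik polynomials [1, sec. 3.2] give $\mathcal U(xy)=\widehat{\mathcal U}\prod_ax_{e_a}$ with $\widehat{\mathcal U}=\det\widehat M$, and

$$\frac{G_{ij}(xy)}{x_{e_*}}=\sum_eR_{ie}R_{je}\,y_e\frac{x_e}{x_{e_*}}-\sum_{a,b}\frac{Q_{ia}}{x_{e_*}}\,(\widehat M^{-1})_{ab}\,\frac{Q_{jb}}{x_{e_b}} .$$

Each ratio $x_e/x_f$ which occurs here is a product of consecutive $t_j$. Hence $\widehat{\mathcal V}=\mathcal V(xy)/x_{e_*}$ and $\widehat{\mathcal V}_*=\mathcal V_*(xy)/x_{e_*}$ are polynomials in $(t,y)$ divided by $\widehat{\mathcal U}$.

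At $y=1$ we have $\widehat{\mathcal U}\ge1$, by the monomial of $T$. We also have $\widehat{\mathcal V}_*\ge1/n$. This is clear if $e_*$ is massive. Otherwise $e_*$ lies on the path from some $i$ to the root. No edge of the cut defined by $T\setminus e_*$ precedes $e_*$. So this cut has conductance at most $n/x_{e_*}$, and $G_{ii}\ge x_{e_*}/n$.

Now $\theta_e$ is the value of $y_e\partial_{y_e}\widehat{\mathcal V}/\widehat{\mathcal V}_*$ at $y=1$, and $x_f\partial_f\theta_e$ is its $y_f$-derivative there. We insert $y=1-\mathrm i\lambda\theta$. Then $y_e$, $J$, $\widehat{\mathcal U}$ and $\mathrm i\widehat{\mathcal V}$ are ratios $Y/Z$ of polynomials in $t$, where $Z$ has no zero on the closed cube. By (3.5) and continuity, $y_e$, $\widehat{\mathcal U}$ and $\mathrm i\widehat{\mathcal V}$ have positive real part there. For these $n+2$ functions we use

$$(Y/Z)^{-\tau}=(Y\bar Z)^{-\tau}(Z\bar Z)^{\tau}.$$

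For $J$ we take $P_0=Y\bar Z$ and the factor $(Z\bar Z)^{-1}$. Collecting the powers of $t_j$ gives (3.7), where $\iota_j=1$ precisely if $e_*\in\gamma_j$.

Determinants and adjugates can be computed with polynomially many operations and without division [24]. The product rule gives first and second derivatives at polynomial cost, and numerators and denominators can be carried separately. The permutation enters only through $C$, $R$ and the choice of the products of consecutive $t_j$. Such a product can be written as $\prod_j(1-\chi_j+\chi_jt_j)$ with bits $\chi_j$. All these data are found in polynomial time. ∎

## 4 Series representations

### 4.1 One series for the Euclidean region

Choose $z_0>\max_\mu|z_\mu|$ and split $\mathcal V=\mathcal V_+-\mathcal V_-$, where

$$\mathcal V_+=\sum_\mu(z_\mu+z_0)\mathcal V_\mu,\qquad\mathcal V_-=z_0\sum_\mu\mathcal V_\mu .$$

Set $x_n=1$ and $H=\prod_{e<n}(1+x_e)$. We extend the circuit of Lemma 3.1 by the nodes

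$$r_{g_1}=\frac{\mathcal U}H,\qquad r_{g_2}=\frac{\mathcal V_++\mathcal V_-}H,\qquad r_{g_3}=\frac{\mathcal V_-}{\mathcal V_+}.$$

Its inputs are $x_1,\dots,x_{n-1}$ and the constants $1$, $z_0$ and $z_\mu+z_0$. We assign the initial exponents $(\kappa_2,\kappa_1)$ to $g_1$, $(\kappa_4,\kappa_3)$ to $g_2$, $(\kappa_5,0)$ to $g_3$, and zero to all other nodes.

**Theorem 4.1** [Series representation in the Euclidean region]. *Let $z$ be real with $\mathcal F>0$ on $\mathbb R^n_{>0}$. Suppose that $\operatorname{Re}d>0$, $\operatorname{Re}\omega>0$ and that (3.1) converges absolutely. Then*

$$\begin{aligned}\mathcal I_\Gamma=\frac{\Gamma(\omega)}{\Gamma(\nu)}\sum_{\kappa,h,k,l}&\frac{(\frac d2)_{\kappa_1}(-\frac d2)_{\kappa_2}(\omega)_{\kappa_3}(-\omega)_{\kappa_4}(\omega)_{\kappa_5}\,2^{\kappa_5}}{\kappa_1!\cdots\kappa_5!}\;W\\&\times\prod_{f\text{ constant}}\frac{r_f^{a_f}}{(1+r_f)^{a_f+b_f}}\ \prod_{e<n}B\Big(\nu_e+a_e,\ \frac d2+\omega-\nu_e+b_e\Big),\end{aligned}\tag{4.1}$$

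*where $W$ is given by (2.1) and $(a_e,b_e)$ are the exponents of the input $x_e$. This Horn series converges absolutely, and its depth is $O(n+v(w+E)^2)$.*

*Proof.* We have $1-2p_{g_3}=\mathcal V/(\mathcal V_++\mathcal V_-)\in(0,1)$. So the integrand of (3.1) equals

$$x^{\nu-1}H^{-d/2-\omega}\;r_{g_1}^{-d/2}\;r_{g_2}^{-\omega}\;(1-2p_{g_3})^{-\omega}.$$

We expand $r_{g_1}^{-d/2}$ and $r_{g_2}^{-\omega}$ by (2.4), and the last factor by the binomial series.

The polynomial $\mathcal U$ is multilinear with coefficients $1$, so $\mathcal U\le H$. Also $\mathcal V_\mu\le S\le H$. Thus $r_{g_1}$ and $r_{g_2}$ are bounded. For $\operatorname{Re}\tau>0$ we have $|(\tau)_\kappa|\le\mathrm{const}\cdot(\operatorname{Re}\tau)_\kappa$. For a bounded node, the absolute values in (2.4) therefore sum to at most

$$\mathrm{const}\cdot p_g^{-\operatorname{Re}\tau}(1-p_g)^{-|\tau|}\le\mathrm{const}\cdot r_g^{-\operatorname{Re}\tau}.$$

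In the same way, the binomial series is majorized by a constant times $(1-2p_{g_3})^{-\operatorname{Re}\omega}$.

Next we insert (2.2). Its terms are non-negative, so this does not change the sum of absolute values. That sum is hence bounded by a constant times the modulus of the integrand, which is integrable. By Fubini's theorem we may integrate term by term, and the resulting series converges absolutely. The remaining integrals are

$$\int_0^\infty dx_e\;x_e^{\nu_e-1+a_e}(1+x_e)^{-d/2-\omega-a_e-b_e}=B\Big(\nu_e+a_e,\ \frac d2+\omega-\nu_e+b_e\Big).$$

There are five indices $\kappa$ and at most three indices per gate, so Lemma 3.1 bounds the depth. ∎

The theorem needs no genericity. It admits zero masses, exceptional momenta, on-shell legs and integer parameters. The kinematics enters only through the constants $r_f$, that is, through the arguments of a fixed Horn series.

**Example 4.2.** The mechanism is already visible for the bubble with one mass and squared momentum $s$. Here $\mathcal U=1+x$ and $\mathcal F=m^2x(z+x)$ with $z=1+s/m^2$. One quotient $r_g=x/z$ suffices, because $(z+x)^{-\omega}=z^{-\omega}q_g^\omega$. Expanding (2.3) and integrating gives an Appell series,

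$$\mathcal I_\Gamma=\frac{\Gamma(\omega)\,\Gamma(\frac d2-\nu_2)}{\Gamma(\nu_1)\,\Gamma(\frac d2)\,(s+2m^2)^{\omega}}\;F_1\Big(\omega;\ \frac d2-\nu_2,\ \nu_2;\ \frac d2\ \Big|\ \frac{s+m^2}{s+2m^2},\ \frac{m^2}{s+2m^2}\Big).$$

It converges for all $s>-m^2$. The two triangulations in [1, sec. 4.1] each cover one side of $s=0$. A classical reduction of $F_1$ leads back to the known Gauss function.

### 4.2 Dimensional regularization and Minkowskian kinematics

Theorem 4.1 asserts only absolute convergence, and it does not cover divergent integrals. We now obtain geometric convergence, also for divergent integrals and above thresholds.

**Theorem 4.3** [Series representation for regular kinematics]. *Let $z$ be regular.*

*(a) Let the $\nu_e$ be positive integers. Then there is one Horn series $\mathcal H$, of depth bounded by a polynomial in $|\nu|$, such that*

$$\mathcal I_\Gamma=\mathrm{const}\cdot e^{\mathrm i\pi\omega/2}\,\frac{\Gamma(\omega)}{\Gamma(\nu)}\;\mathcal H .$$

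*It converges geometrically and locally uniformly for all $d\in\mathbb C$ with $\beta d/2\notin\mathbb Z$ for $\beta=1,\dots,L$. Its parameters are affine in $d$, and its parameters and forms $\ell_j$ are independent of $z$. Its arguments and the constant are independent of $d$. They are rational functions of $z$ and of three auxiliary constants $z_0,\lambda,K$.*

*(b) For complex $\nu$, the integral is a sum of $n!$ Horn series of depth polynomial in $n$, each with the prefactor in (a) times $\prod_jc_j^{-1}$. They converge geometrically and locally uniformly in $(\nu,d)$ wherever no exponent $c_j$ of (3.7) lies in $-\mathbb N_0$.*

*Proof.* On $\mathcal D$ we have $\operatorname{Re}c_j>0$. Since $B(c,1)=1/c$, the integral in (3.7) is $\prod_jc_j^{-1}$ times an average with parameters $(c_j,1)$. Lemmas 3.2, 3.3 and 2.2 then give (b), together with the meromorphic continuation.

For (a) we write $c_j=\alpha_j+\beta_jd/2$ with the integers

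$$\alpha_j=\nu(\gamma_j)-\iota_j|\nu|,\qquad\beta_j=\iota_jL-L(\gamma_j).$$

As $\Gamma$ is 1PI, we have $L(\gamma_j)<L$ for $j<n$. So $\beta_j=0$ forces $\iota_j=0$, and then $\alpha_j>0$. Hence in every sector the pair $(\alpha_j,\beta_j)$ lies in

$$\mathcal P=\{(\alpha,\beta)\in\mathbb Z^2:\ |\alpha|\le|\nu|,\ |\beta|\le L,\ \text{and }\beta\ne0\text{ or }\alpha>0\}.$$

Although there are $n!$ sectors, there are thus only polynomially many different exponents. This allows us to merge the sectors.

For each $j<n$ and $(\alpha,\beta)\in\mathcal P$ put $c_{\alpha\beta}=\alpha+\beta d/2$. We introduce a variable $t_{j\alpha\beta}$ with parameters $(c_{\alpha\beta},1)$, and a variable $t'_{j\alpha\beta}$ with parameters $(\frac12,c_{\alpha\beta}-\frac12)$. By (2.5),

$$\langle1\rangle=1,\qquad\langle2t'_{j\alpha\beta}\rangle=1/c_{\alpha\beta}.\tag{4.2}$$

We encode $\sigma$ by its permutation matrix $\xi\in\{0,1\}^{n\times n}$. Let $\chi(\xi)$ indicate whether $\xi$ is a permutation matrix. If it is not, we use the identity permutation for all other data. Let $\chi_{j\alpha\beta}(\xi)$ indicate whether $(\alpha_j,\beta_j)=(\alpha,\beta)$.

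These bits, and those of Lemma 3.3, are computable in polynomial time. They therefore have Boolean circuits of polynomial size. Replacing conjunction by multiplication and negation by $1-\cdot$, we obtain polynomials in $\xi$ which are computed with polynomially many operations. In the $P_j$ we now substitute these polynomials and

$$t_j=\sum_{(\alpha,\beta)\in\mathcal P}\chi_{j\alpha\beta}\,t_{j\alpha\beta},\qquad\text{and we multiply }P_0\text{ by}\quad\chi\prod_{j<n}\ \sum_{(\alpha,\beta)\in\mathcal P}2\chi_{j\alpha\beta}\,t'_{j\alpha\beta}.$$

For every $\xi$, each $t_j$ equals exactly one of the new variables. So $\operatorname{Re}P_j>0$ still holds for $j\geq1$. By (4.2), the unselected variables average to $1$ and the selected $t'$ supply the factors $1/c_j$. Therefore the left-hand side of (2.6) is the sum over $\sigma$ of the integrals in (3.7).

This identity holds first for independent parameters with $\operatorname{Re}c_{\alpha\beta}>\frac12$. It extends by meromorphic continuation, and we then specialize $c_{\alpha\beta}=\alpha+\beta d/2$. For the stated values of $d$, no $c_{\alpha\beta}$ lies in $-\mathbb N_0$. So Lemma 2.2 gives one geometrically convergent series. There are $O(nL|\nu|)$ variables and polynomially many operations, and $L\le n\le|\nu|$. This bounds the depth.

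The factor $K^{-\sum\tau_j}=K^{-1}$ is independent of $d$. Finally, the circuit depends on $z$ only through its constant inputs, since we may represent $z_\mu$ as $(z_\mu+z_0)+\mathrm i-z_0-\mathrm i$. This gives the assertions on the parameters and arguments. ∎

**Corollary 4.4** [Laurent expansion]. *In case (a), the Laurent expansion of $\mathcal I_\Gamma$ around any $d_0\in\mathbb C$ can be computed term by term. The series for each coefficient converges geometrically.*

*Proof.* The excluded values of $d$ form a discrete set. Apply Cauchy's formula on a small circle around $d_0$, where the geometric convergence is uniform. ∎

Lightlike legs attached to massless edges can remove whole faces of $\operatorname{Newt}(\mathcal F_*)$ from $\mathcal F$, so that $z$ is not regular. In this situation we can adapt the reference polynomial.

**Corollary 4.5** [Restricted kinematics]. *Replace $\mathcal F_*$ by the sum of the monomials which actually occur in $\mathcal F$. Assume regularity and full dimension with respect to this polynomial, and let the $\nu_e$ be positive integers. For each primitive inner facet normal $\mathbf w$ of $\operatorname{Newt}(\mathcal U\mathcal F_*)$ set*

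$$c_{\mathbf w}=\mathbf w\cdot\nu+(\omega-\tfrac d2)\min_{\operatorname{Newt}\mathcal U}\mathbf w-\omega\min_{\operatorname{Newt}\mathcal F_*}\mathbf w .$$

*Suppose that no $c_{\mathbf w}$ is a non-positive integer independent of $d$. Then $\mathcal I_\Gamma$ is given by one geometrically convergent Horn series as in Theorem 4.3(a), outside a discrete set of $d$. No bound on the depth is asserted.*

*Proof.* Lemma 3.2 uses only that $\mathcal F_*$ is homogeneous with positive coefficients, that it contains all monomials of $\mathcal F$, and that $\mathcal V_*\le\mathrm{const}\cdot S$. So it remains valid.

Replace the Hepp sectors by the cones of a simplicial subdivision of the normal fan without new rays [25]. On a cone with rays $\mathbf w_j$, substitute $x=\prod_jt_j^{\mathbf w_j}$. Then $\mathcal U$ and $\mathcal F_*$ are monomials times polynomials which are positive on the closed cube, and the monomial of $\mathcal F_*$ divides $\mathcal F$. We obtain (3.7), with a constant Jacobian and with $c_j=c_{\mathbf w_j}$.

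Each $c_{\mathbf w}$ has the form $\alpha+\beta d/2$ with integers $\alpha,\beta$, where $\beta\ne0$ or $\alpha>0$. Label the cones by bit strings and select their polynomials by interpolation. The proof of Theorem 4.3(a) then applies. ∎

### 4.3 A lower bound

Theorem 4.1 restricts the parameters to the convergence domain, Theorem 4.3(a) fixes $\nu$, and Theorem 4.3(b) uses many series. We will now see that one of these concessions has to be made.

**Theorem 4.6** [Lower bound for complex indices]. *Let $\Gamma$ be the ladder with $L\ge2$ loops, positive masses and fixed Euclidean momenta. Suppose that $\mathcal I_\Gamma$, as a meromorphic function of $(\nu,d)$, is a finite sum of products of entire functions, factors $\Gamma(\rho)^{\pm1}$, and Horn series with constant arguments. Suppose that all these $\rho$ and all parameters of the series are affine in $(\nu,d)$. Suppose also that the series converge locally uniformly wherever none of the non-constant ones is an integer. Then at least $2^{L-1}-1$ non-constant affine functions occur.*

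*Proof.* Put $\omega(\gamma)=\nu(\gamma)-L(\gamma)d/2$. Since all edges are massive, $\mathcal V$ lies between two positive multiples of $S$. For real parameters, the integrand of (3.1) in a Hepp sector is thus comparable to $\prod_jt_j^{\omega(\gamma_j)-1}$.

Let $\gamma$ consist of the outer cycle and a proper subset of the $L-1$ inner rungs. There are $2^{L-1}-1$ such subgraphs, and all of them are 2-connected. Set $d=2$. For $e\in\gamma$, let $\nu_e>0$ be the probability that $e$ is missing from a uniformly random spanning tree $T$ of $\gamma$. For $e\notin\gamma$ set $\nu_e=L+1$. Then $\omega(\gamma)=0$.

We claim that $\omega(\gamma')>0$ for every other non-empty edge set $\gamma'$. This is clear if $\gamma'\not\subseteq\gamma$. If $\gamma'\subsetneq\gamma$, then $\nu(\gamma')$ is the mean of $|\gamma'\setminus T|$, and each such number is at least $L(\gamma')$. By 2-connectedness, the ranks in the graphic matroid satisfy

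$$\operatorname{rk}\gamma'+\operatorname{rk}(\gamma\setminus\gamma')>\operatorname{rk}\gamma .$$

So a tree extending a maximal forest of $\gamma\setminus\gamma'$ has $|\gamma'\setminus T|>L(\gamma')$. This proves the claim.

For real parameters near this point with $\omega(\gamma)>0$, the integral therefore converges, and it is at least a positive constant times $1/\omega(\gamma)$. Hence $\mathcal I_\Gamma$ is unbounded near every point of an open piece of the real hyperplane $\omega(\gamma)=0$.

The assumed representation is locally bounded outside countably many hyperplanes, on each of which a non-constant parameter takes an integer value. One of them must coincide with $\omega(\gamma)=0$. So the linear part of this parameter is proportional to $\omega(\gamma)$. Different $\gamma$ give non-proportional forms. ∎

For the same graphs we have $w=2$. With four legs, the series (4.1) therefore has only $O(L)$ summations and parameters. Continuing it to all complex $\nu$ necessarily increases the size exponentially.

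## 5 Conclusion and outlook

We have represented Feynman integrals with their physical coefficients by single Horn series, which converge at the given kinematics without any subsequent continuation. In the Euclidean region the explicit formula (4.1) has depth $O(n^3)$, and linear depth for bounded treewidth and boundedly many legs. In dimensional regularization one series of polynomial depth converges geometrically at every regular real point, below or above thresholds, and yields all Laurent coefficients.

These results concern the existence, size and convergence of the series. We have not optimized the polynomial in Theorem 4.3 or the rate of convergence, which depends on the graph and on the kinematics. We make no claim about numerical efficiency. It remains open whether polynomial depth is possible in Corollary 4.5, and how integrals which are pinched for all values of their kinematics can be included.
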